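\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\gqma}{\mathsf{gQMA}}
\newcommand{\cube}{\{0,1\}^N}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{On Gapped Quantum Witnesses for Random Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a random oracle make quantum proofs more powerful than classical ones? We answer this for gapped verifiers, which include those with a unique witness. We show that on all but an exponentially small fraction of oracles, a quantum state that can be recognized with polynomially many queries can also be prepared with polynomially many queries from a short classical hint. With a $\cl{PP}$ oracle the preparation takes polynomial time, and it works for every Schnorr random oracle. Together with the strong Aaronson--Ambainis theorem, this shows that gapped $\cl{QMA}$ equals $\cl{NP}$ relative to a random oracle joined with a $\cl{PSPACE}$-complete set, and that separating the two classes by a random oracle would prove $\cl{P}\neq\cl{PP}$. The case of verifiers without a gap remains open.
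\end{abstract}

\section{Introduction}

This paper is about what a typical oracle can do for a computation. Since Baker, Gill and Solovay~\cite{BGS75}, we know that a specially built oracle may have little in common with the unrelativized world. Bennett and Gill~\cite{BG81} hoped that random oracles would be more faithful. This fails in general~\cite{CCG94}, and the problem becomes one of finding out which questions about typical oracles are governed by unrelativized ones.

The theory of lowness for speed gives an example of each behaviour. Bayer and Slaman~\cite{Bay12} showed that sufficiently generic oracles give no superpolynomial speed-up on computable languages exactly when $\cl{P}=\cl{NP}$. Bienvenu and Downey~\cite{BD18} showed that every Schnorr random oracle gives such a speed-up, unconditionally. Their speed-up occurs on one input of each length, a random event of exponentially small probability for any fixed input. A proof that random oracles give no advantage must therefore control exponentially rare events.

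For quantum computation, the question was raised by Fortnow and Rogers~\cite{FR99}. Turturean~\cite{Tur26} recently proved the Aaronson--Ambainis conjecture~\cite{AA14}. Cakan, Khurana and Tomer then proved a version with exponentially small error, conjectured by Blanc, Docter, Strassle and Tan~\cite{BDST26}, and obtained the following. (All complexity classes in this paper are classes of promise problems, and all inclusions restrict to languages.)

\begin{theorem}[Cakan--Khurana--Tomer {\cite[Theorems 1.3 and 9.1]{CKT26}}]\label{thm:ckt}
If $O$ is an oracle with $\cl{BQP}^O=\cl{BPP}^O$, then $\cl{BQP}^{R\oplus O}=\cl{P}^{R\oplus O}$ for almost every $R$. Consequently $\cl{QCMA}^{R\oplus O}=\cl{NP}^{R\oplus O}$ for almost every $R$.
\end{theorem}

Here $\cl{QCMA}$ is the class with quantum verifiers and classical witnesses. It is covered because an exponentially small error survives a union bound over all witnesses. For $\cl{QMA}$, where the witness is a quantum state, there are doubly exponentially many essentially different witnesses and the union bound fails. This leaves the question:
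\begin{center}
Can a random oracle make quantum witnesses more useful than classical ones?
\end{center}

Other oracles can. Aaronson and Kuperberg~\cite{AK07} gave a quantum oracle which recognizes a single state that is hard to prepare even with a classical hint. Bostanci, Haferkamp, Nirkhe and Zhandry~\cite{BHNZ25} separated $\cl{QMA}$ from $\cl{QCMA}$ by a structured classical oracle.

We answer the question for verifiers with a spectral gap. A verifier with oracle $x$ accepts a witness $\psi$ with probability $\ip{\psi}{M(x)\psi}$, for an operator $0\le M(x)\le I$. Write $\lambda_1(x)\ge\lambda_2(x)\ge\cdots$ for its eigenvalues, padded with zeros. For an integer $p\geq 2$, say that $x$ is \emph{$p$-gapped} if
\[
\lambda_p(x)\le\lambda_1(x)-1/p .
\]
This condition gets weaker as $p$ grows. Our main result is an unconditional statement about queries.

\begin{theorem}\label{thm:query}
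Fix a verifier making $q$ queries to $x\in\cube$, an integer $p\ge2$, and $\eps,\eta\in(0,1/2)$. There is a quantum algorithm making $\poly(q,p,1/\eta)$ queries with the following property. For every $p$-gapped $x$ outside a set of at most $\eps2^N$ strings, some classical hint of $\poly(q,p,\log N,\log(1/\eps\eta))$ bits makes it output a state within trace distance $\eta$ of a state supported on the eigenspaces of $M(x)$ with eigenvalue greater than $\lambda_1(x)-1/p$.
\end{theorem}

In particular, if $\lambda_2(x)\le\lambda_1(x)-1/p$, the algorithm prepares the top eigenvector. None of the bounds depends on the number of qubits in the witness. The hint cannot be dropped, since recognizing a marked item is easier than finding it~\cite{BBBV97}.

Let $\gqma$ (``gapped $\cl{QMA}$'') be the class of problems having a polynomial-time verifier and a polynomial $p$ such that $\lambda_1\le1/3$ on no-instances, while $\lambda_1\ge2/3$ and $\lambda_{p(n)}\le\lambda_1-1/p(n)$ on yes-instances of length $n$. It contains the unique-witness class $\cl{UQMA}$ and the class $\cl{PGQMA}$ of Aharonov, Ben-Or, Brand\~ao and Sattath~\cite{ABBS22}, as well as the class $\cl{FewQMA}$ of Jain et al.~\cite{JKK12}.

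\begin{theorem}\label{thm:classes}
Let $K$ be a $\cl{PSPACE}$-complete language.
\begin{itemize}
\item[(a)] For every Schnorr random $R$, we have $\gqma^R\subseteq\cl{QCMA}^{R\oplus\cl{PP}}$.
\item[(b)] For almost every $R$, we have $\gqma^{R\oplus K}=\cl{NP}^{R\oplus K}$.
\item[(c)] If $\cl{P}=\cl{PP}$, then $\gqma^R=\cl{NP}^R$ for almost every $R$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:ckt} is used only to pass from $\cl{QCMA}$ to $\cl{NP}$ in (b) and (c). We have not been able to remove the gap hypothesis, so we make no claim about the whole of $\cl{QMA}$.

In the next section we prove Theorem~\ref{thm:query} for verifiers that recognize a single state. The idea is to prepare the witness of an oracle that we know, and to carry it along a short path of oracles ending at the true one. Following a path of gapped operators is the method of Aharonov and Ta-Shma~\cite{AT03}; our contribution is to show that a suitable path almost always exists. Section~\ref{sec:gapped} treats all gapped verifiers. Section~\ref{sec:simple} shows that the path can start at an oracle computed by a small circuit, and Section~\ref{sec:random} proves Theorem~\ref{thm:classes}.

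Throughout, $\mu$ is the uniform measure, $N\ge2$, $q\ge 1$, and $\Delta(x,y)$ is the set of positions where $x$ and $y$ differ. A query to $x$ is the unitary $|i,b\rangle\mapsto|i,b\oplus x_i\rangle$. A verifier applies queries and fixed unitaries to a witness and to ancillas set to zero, and then measures one qubit. We write $\|\cdot\|$ for the operator norm, $\|B\|_r=(\tr B^r)^{1/r}$ for $B\ge0$, and $\psi\psi^*$ for the projection onto a unit vector $\psi$. For background on algorithmic randomness, see~\cite{DH10}.

\section{Preparing a state that one can recognize}\label{sec:prepare}

Fix a verifier making $q$ queries, and put $\zeta=1/100$. Call $x$ \emph{isolating} if $\lambda_1(x)\ge1-\zeta$ and $\lambda_2(x)\le\zeta$. Whenever the top eigenvalue of $M(x)$ is simple, $\psi_x$ denotes a unit eigenvector for it.

\begin{theorem}\label{thm:isolating}
There is an algorithm making $O(q^5\eta^{-1}\log(q/\eta))$ queries which, for every isolating $x$ outside a set of measure $\eps$, prepares $\psi_x$ within trace distance $\eta$ from a hint of $O(q^6\log N+q^2\log(1/\eps))$ bits.
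\end{theorem}

We begin with two standard tools. Run the verifier with oracle $x$ on a possibly mixed witness $\rho$. The \emph{weight} $w_i$ of position $i$ is the sum, over the $q$ queries, of the probability of finding $i$ in the index register just before that query. Thus $\sum_iw_i\le q$. We write $w(S)=\sum_{i\in S}w_i$.

\begin{lemma}[Bennett--Bernstein--Brassard--Vazirani~\cite{BBBV97}]\label{lem:hybrid}
For every $y$,
\[
|\tr\rho M(x)-\tr\rho M(y)|\le2\sqrt{q\,w(\Delta(x,y))}.
\]
\end{lemma}

\begin{proof}
Purify $\rho$, and replace the queries to $x$ by queries to $y$ one at a time, starting with the last. A query that contributes $a$ to $w(\Delta(x,y))$ moves the final state by at most $2\sqrt a$. Sum and apply Cauchy--Schwarz. The acceptance probabilities differ by at most the Euclidean distance between the final states.
\end{proof}

\begin{lemma}[Marriott--Watrous~\cite{MW05}]\label{lem:mw}
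Let $0\le b<b+\gamma\le1$ and $0<\xi<1/2$. Using $O(\gamma^{-2}\log(1/\xi))$ runs of a verifier and its inverse, one can efficiently build a verifier with acceptance operator $g(M(x))$, where $g\le\xi$ on $[0,b]$ and $g\ge1-\xi$ on $[b+\gamma,1]$.
\end{lemma}

Suppose $\lambda_1(x)\ge2/3$ and $\lambda_2(x)\le1/3$. Running the amplified verifier, copying its answer and running it backwards performs the measurement $\{\psi_x\psi_x^*,\,I-\psi_x\psi_x^*\}$ with error $O(\sqrt\xi)$. We call this \emph{testing for $\psi_x$}.

A \emph{chain} is a sequence of oracles $z^0,\dots,z^L$ such that $\lambda_1(z^t)\ge2/3$ and $\lambda_2(z^t)\le1/3$ for all $t\le L$, and $|\ip{\psi_{z^t}}{\psi_{z^{t+1}}}|^2\ge1/2$ for all $t<L$. One can travel along a chain by alternating measurements, as in~\cite{MW05,FGH10}.

\begin{lemma}\label{lem:travel}
Given $\psi_{z^0}$ and access to the oracles of a chain, one can prepare $\psi_{z^L}$ within trace distance $\eta$ with $O(L^2\eta^{-1}\log(L/\eta))$ runs of the verifier and its inverse.
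\end{lemma}

\begin{proof}
Suppose first that the tests are exact. To pass from $\psi=\psi_{z^t}$ to $\psi'=\psi_{z^{t+1}}$, test for $\psi'$. As long as this fails, test for $\psi$ and then for $\psi'$ again, for at most $r=\lceil2L/\eta\rceil$ further rounds.

The state stays in the span of $\psi$ and $\psi'$. With $c=|\ip{\psi}{\psi'}|^2\geq 1/2$, the first test fails with probability $1-c$, and each further round succeeds with probability $2c(1-c)\ge1-c$. So the step fails with probability at most $(1-c)c^r\le1/r$, and some step fails with probability at most $\eta/2$. There are at most $L(2r+1)$ tests, and we perform each with error at most $\eta/(2L(2r+1))$.
\end{proof}

We now look for chains. A map $\pi:[N]\to[L]$ divides the positions into $L$ \emph{blocks}. The \emph{hybrids} from $y$ to $x$ are the strings $z^0=y,z^1,\dots,z^L=x$ given by
\[
z^t_i=\begin{cases}x_i&\text{if }\pi(i)\le t,\\ y_i&\text{if }\pi(i)>t.\end{cases}
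\]
If $y$ and $\pi$ are known, a query to a hybrid costs $O(1)$ queries to $x$. For a random $y$, the hybrids have no reason to be isolating. But a hint can select an exponentially rare $y$, and the next lemma shows that rare choices suffice to keep all hybrids inside any given set.

\begin{lemma}\label{lem:paths}
Fix $\pi$, a set $S\subseteq\cube$ and $\alpha>0$. For $x\in S$, let $Y_x$ be the set of $y$ such that all hybrids from $y$ to $x$ lie in $S$. Then
\[
\mu\{x\in S:\mu(Y_x)<\alpha^L/2\}\le2L\alpha .
\]
\end{lemma}

\begin{proof}
Assume $S\ne\emptyset$. For $z\in S$, let $f_t(z)$ be the fraction of the ways of rewriting block $t$ of $z$ that give a string of $S$. Averaging over the other blocks gives $\mu\{z\in S:f_t(z)<\alpha\}\le\alpha$.

Choose $Z^L$ uniformly in $S$. For $t=L,\dots,1$, obtain $Z^{t-1}$ by rewriting block $t$ of $Z^t$ uniformly among the ways that stay in $S$. Each $Z^t$ is uniform in $S$, and the $Z^t$ are the hybrids from $Z^0$ to $Z^L$. Call the run \emph{narrow} if $f_t(Z^t)<\alpha$ for some $t\geq 1$. This has probability at most $L\alpha/\mu(S)$.

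Given $Z^L=x$, a run is determined by its endpoint $y\in Y_x$, and has probability $2^{-N}/\prod_{t=1}^Lf_t(z^t)$. So the runs that are not narrow have total conditional probability at most $\alpha^{-L}\mu(Y_x)$. If $\mu(Y_x)<\alpha^L/2$, the run is therefore narrow with conditional probability more than $1/2$. Such $x$ form at most a fraction $2L\alpha/\mu(S)$ of $S$.
\end{proof}

It remains to choose sets $S$ within which rewriting one block barely moves the witness. Put
\[
\tau=\frac{\zeta^2}{4q},\qquad\theta=\frac{\tau^2}{8q},
\]
and from now on let $L$ be the least power of two with $L\ge2q/\tau$, so $L=O(q^2)$. View $[N]$ as a subset of the smallest field $\F$ of characteristic two with at least $\max(N,L)$ elements. Let $\mathcal H$ be the family of maps $\pi:[N]\to[L]$ obtained by taking the first $\log_2L$ bits of $ai+b$, for $a,b\in\F$. This family is pairwise independent.

\begin{proposition}\label{prop:many}
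For every $\eps\in(0,1/2)$ there is an integer $h=O(q^6\log N+q^2\log(1/\eps))$ with the following property. For every isolating $x$ outside a set of measure $\eps$, there are $\pi\in\mathcal H$ and a set $Y_x$ of measure at least $2^{-h}$ such that, for all $y\in Y_x$, the hybrids $z^t$ from $y$ to $x$ are isolating and satisfy
\begin{equation}\label{eq:step}
\ip{\psi_{z^{t+1}}}{M(z^t)\psi_{z^{t+1}}}\ge1-2\zeta\qquad(0\le t<L).
\end{equation}
In particular they form a chain.
\end{proposition}

\begin{proof}
For isolating $x$, let $w^x$ be the weights of the verifier with oracle $x$ and witness $\psi_x$. The set $H_x=\{i:w^x_i\ge\theta\}$ has at most $q/\theta=O(q^4)$ elements.

For random $\pi\in\mathcal H$ and fixed $t$, the variable $w^x(\pi^{-1}(t)\setminus H_x)$ has mean at most $q/L\le\tau/2$ and variance at most $\theta q/L$. By Chebyshev's inequality it exceeds $\tau$ with probability at most $4\theta q/(L\tau^2)=1/(2L)$. So we can fix $\pi_x\in\mathcal H$ with
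\begin{equation}\label{eq:light}
w^x(\pi_x^{-1}(t)\setminus H_x)\le\tau\qquad\text{for all }t .
\end{equation}

The \emph{type} of $x$ consists of $H_x$, the restriction of $x$ to $H_x$, and $\pi_x$. There are at most $T=(2N+1)^{q/\theta}|\F|^2$ types. Apply Lemma~\ref{lem:paths} to the set of isolating strings of each type, with the map $\pi$ of that type and $\alpha=\eps/(2LT)$. The exceptional sets have total measure at most $\eps$. For every other isolating $x$ we have $\mu(Y_x)\ge\alpha^L/2$, which gives the stated value of $h$.

For $y\in Y_x$, the hybrids $z^t$ and $z^{t+1}$ are isolating and have the type of $x$. Hence they agree on $H_x$, and they differ only in block $t+1$. By~\eqref{eq:light} for the string $z^{t+1}$, the positions where they differ have $w^{z^{t+1}}$-weight at most $\tau$. Since $2\sqrt{q\tau}=\zeta$, Lemma~\ref{lem:hybrid} gives~\eqref{eq:step}. Finally, the left side of~\eqref{eq:step} is at most $|\ip{\psi_{z^t}}{\psi_{z^{t+1}}}|^2+\lambda_2(z^t)$, so the squared overlap is at least $1-3\zeta$.
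\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolating}]
Apply Proposition~\ref{prop:many} with $\eps/2$, and draw a list of $\lceil2^h\ln(2/\eps)\rceil$ independent uniform strings. It misses any given $Y_x$ with probability at most $\eps/2$. So we can fix a list which meets $Y_x$ for all isolating $x$ outside a set of measure $\eps$.

The hint gives $\pi$ and the position in this list of some $y\in Y_x$. The algorithm prepares $\psi_y$, which takes no queries to $x$, and applies Lemma~\ref{lem:travel} to the hybrids from $y$ to $x$.
\end{proof}

\section{Gapped verifiers}\label{sec:gapped}

A space of small dimension can be turned into a single state by taking its top exterior power. This idea is due to Jain et al.~\cite{JKK12}.

\begin{lemma}\label{lem:wedge}
Given a $q$-query verifier $V$, an integer $p\ge2$ and $\eta\in(0,1/2)$, one can build a list of at most $2p^3$ verifiers, each making $\poly(q,p,\log(1/\eta))$ queries, with the following property. Every $x$ that is $p$-gapped for $V$ is isolating for a verifier of the list whose top eigenvector has its first register within trace distance $\eta$ of a state supported on the eigenspaces of $M(x)$ with eigenvalue greater than $\lambda_1(x)-1/p$. If $V$ is given as a circuit, the construction takes time polynomial in its size, $p$ and $1/\eta$.
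\end{lemma}

\begin{proof}
Put $\gamma=1/(2p^2)$ and $\xi=\min(\zeta,\eta^2/2)$. For each $1\le d<p$ and each multiple $b$ of $\gamma$ in $[0,1)$, define a verifier on $d$ witness registers. It tests that the witness is antisymmetric. It then applies to each register the verifier of Lemma~\ref{lem:mw}, with thresholds $b$ and $b+\gamma$ and error $\xi/(2p)$, and accepts if all these tests pass. Its acceptance operator is $A\,g(M(x))^{\otimes d}A$, where $A$ is the antisymmetric projection. We allow a further error $\xi/2$ in operator norm for the implementation of $A$ by a circuit.

If $x$ is $p$-gapped, there is a least $d<p$ with $\lambda_d(x)-\lambda_{d+1}(x)\ge1/p^2$, and it satisfies $\lambda_d(x)>\lambda_1(x)-1/p$. One of our values $b$ has $\lambda_{d+1}(x)\le b$ and $b+\gamma\le\lambda_d(x)$. Consider the verifier for this pair $(d,b)$.

Let $\phi_1,\phi_2,\dots$ be an orthonormal eigenbasis of $M(x)$, in decreasing order of eigenvalue. The exterior products of $d$ of these vectors form an eigenbasis of $g(M(x))^{\otimes d}$ on the antisymmetric subspace. The unit vector $\sigma=\phi_1\wedge\dots\wedge\phi_d$ has eigenvalue at least $1-\xi/2$. Every other product involves some $\phi_j$ with $j>d$, so it has eigenvalue at most $\xi/2$.

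The acceptance operator is therefore within $\xi$ of $\sigma\sigma^*$. Hence $x$ is isolating, and the top eigenvector $\psi$ has $|\ip\psi\sigma|^2\ge1-2\xi$. Thus $\psi$ is within trace distance $\eta$ of $\sigma$, whose first register is maximally mixed on the span of $\phi_1,\dots,\phi_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Apply Lemma~\ref{lem:wedge} with $\eta/2$. Apply Theorem~\ref{thm:isolating} to each verifier of the list, with accuracy $\eta/2$ and exceptional measure $\eps/(2p^3)$. The hint also names the verifier to be used, and the algorithm outputs the first register of the state it prepares.
\end{proof}

\section{How simple can the starting oracle be?}\label{sec:simple}

The list of starting oracles in Section~\ref{sec:prepare} was drawn at random, and its members have $N$ bits, which will be exponentially many. For a polynomial-time algorithm we need starting oracles with short descriptions.

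Let $\mathcal Y_k$ be the set of strings $y$ for which $y_i$ is the first bit of $P(i)$, where $P$ is a polynomial over $\F$ of degree less than $k$. Such a string is described by $k\log_2|\F|$ bits, and each $y_i$ is computable in polynomial time from the description. A random $P$ gives a $k$-wise independent string. Hence every real polynomial of degree at most $k$ in the bits of $y$ has the same mean under this distribution as under $\mu$.

\begin{theorem}\label{thm:simple}
Fix a $q$-query verifier with an $m$-qubit witness. There is $k=\poly(q,m,\log N,\log(1/\eps))$ such that, for every isolating $x$ outside a set of measure $\eps$, there are $\pi\in\mathcal H$ and $y\in\mathcal Y_k$ for which the hybrids from $y$ to $x$ form a chain.
\end{theorem}

We will build a verifier whose witnesses are defects of the path, and then apply the following lemma to it. The proof of the lemma follows the approach of Bazzi~\cite{Baz09} and Braverman~\cite{Bra10} to bounded independence. It also uses the idea of Aaronson, Ingram and Kretschmer~\cite{AIK22} that a random restriction makes a quantum verifier resemble a DNF.

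\begin{lemma}\label{lem:hit}
Let $B(y)$ be the acceptance operator of a $q$-query verifier with an $m$-qubit witness, and let $h\ge1$ be an integer. Suppose that $\mu\{y:\|B(y)\|\le3/100\}\ge2^{-h}$. Then $\|B(y)\|<4/100$ for some $y\in\mathcal Y_k$, where $k=\poly(q,m,h)$.
\end{lemma}

\begin{proof}
Put $r=3(m+h+4)$ and $u=6r$, and define
\[
F(y)=1+2^{h+4}\tr\big((25B(y))^r\big).
\]
The entries of $B$ are polynomials of degree at most $2q$~\cite{BBC01}, so $F$ is a real polynomial of degree at most $2qr$. We have $1\le F\le2^u$, and
\begin{equation}\label{eq:F}
\|B(y)\|\le\tfrac3{100}\ \Longrightarrow\ F(y)\le2,
\qquad
\|B(y)\|\ge\tfrac4{100}\ \Longrightarrow\ F(y)\ge2^{h+4}.
\end{equation}
Let $\kappa=u+h+3$. We will find a polynomial $P$ of degree $\poly(q,m,h)$ with
\begin{equation}\label{eq:approx}
\E_\mu(P-1/F)^2\le2^{-\kappa}.
\end{equation}
This suffices. Indeed, the polynomial
\[
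G=2P-FP^2=1/F-F(P-1/F)^2
\]
satisfies $G\le1/F$ everywhere, and $\E_\mu G\ge2^{-h-1}-2^{u-\kappa}>2^{-h-4}$. For $k\ge\deg G$, some $y\in\mathcal Y_k$ therefore has $1/F(y)>2^{-h-4}$, and we conclude by~\eqref{eq:F}.

\medskip\noindent\textbf{Step 1: a certificate for the value of $F$.}
Put $\beta=1/(q(400r)^2)$. We claim that every $y$ has nonnegative weights $w^y$, of sum at most $q$, such that
\begin{equation}\label{eq:cert}
w^y(\Delta(y,y'))\le\beta\ \Longrightarrow\ F(y')\ge F(y)/2 .
\end{equation}
If $F(y)<2$, take $w^y=0$. Otherwise write $B=B(y)$ and $B'=B(y')$, and let $w^y$ be the weights of the verifier with oracle $y$ on the witness $\rho=B^{r-1}/\tr B^{r-1}$. Since $F(y)\ge2$ and $r\ge h+4$, we have $\|B\|_r\ge1/50$. By H\"older's inequality $\tr B^{r-1}\le2^{m/r}\|B\|_r^{r-1}$, so $\tr\rho B\ge\|B\|_r/2\ge1/100$. If $w^y(\Delta(y,y'))\le\beta$, Lemma~\ref{lem:hybrid} gives
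\[
\tr\rho B'\ge\tr\rho B-\frac1{200r}\ge\Big(1-\frac1{2r}\Big)\tr\rho B .
\]
Multiply by $\tr B^{r-1}$ and use $\tr(B^{r-1}B')\le\|B\|_r^{r-1}\|B'\|_r$. We get $\|B'\|_r\ge(1-\frac1{2r})\|B\|_r$. Hence $\|B'\|_r^r\ge\|B\|_r^r/2$, which proves~\eqref{eq:cert}.

\medskip\noindent\textbf{Step 2: approximating $1/F$ on a random subcube.}
Let $\ell$ be an integer, to be fixed below. Call a position \emph{heavy} for $y$ if $w^y_i\ge\beta/\ell$. There are at most $s=q\ell/\beta$ heavy positions. Let $J$ contain each position independently with probability $\nu=\beta/(6q)$. Say that $y$ is \emph{tame} for $J$ if the positions of $J$ that are not heavy have total weight at most $\beta$. This total is a sum of independent variables in $[0,\beta/\ell]$ with mean at most $\beta/6$. By the Chernoff bound, each $y$ is tame with probability at least $1-2^{-\ell}$.

Fix $J$ and the bits outside $J$, and let $Q\cong\{0,1\}^J$ be the resulting subcube. Let $E_j$ be the union of all subcubes of $Q$ of codimension at most $s$ on which $F\ge2^j$ throughout. Then
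\[
Q=E_0\supseteq E_1\supseteq\dots\supseteq E_{u+1}=\emptyset,
\]
and each $E_j$ is defined by a DNF of width at most $s$. If $y\in E_j\setminus E_{j+1}$ is tame, then
\[
2^j\le F(y)<2^{j+2}.
\]
Indeed, if $F(y)\geq 2^{j+2}$, then by~\eqref{eq:cert} fixing the heavy positions of $y$ in $J$ would give a subcube on which $F\ge2^{j+1}$.

Put $v=2(\kappa+3)$ and $\Lambda=v2^{uv}$, and let
\[
p_j(a)=2^{-j-2}\sum_{i=0}^{v-1}(1-a/2^{j+2})^i .
\]
Then $|p_j(a)-1/a|\le(3/4)^v$ on $[2^j,2^{j+2}]$, and $|p_j|\le\Lambda$ on $[1,2^u]$. The function
\[
\varphi=\sum_{j=0}^u(\mathbf 1_{E_j}-\mathbf 1_{E_{j+1}})\,p_j(F)
\]
is thus within $(3/4)^v$ of $1/F$ at tame points of $Q$, and within $2\Lambda$ at all points.

A DNF of width $s$ is approximated with mean square error $2^{-\ell}$ by a polynomial of degree $O(s\ell)$ (see~\cite{LMN93} and~\cite[Section 4.4]{OD14}). Replace each $\mathbf 1_{E_j}$ by such an approximation. This turns $\varphi$ into a polynomial $\varphi_Q$ on $Q$, of degree at most an integer $k_1=O(s\ell+vqr)$, at $L^2$-distance at most $2(u+1)\Lambda2^{-\ell/2}$ from $\varphi$. Averaging over $J$ and over uniform bits outside $J$,
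\[
\E_Q\,\E_{y\in Q}\big(\varphi_Q(y)-1/F(y)\big)^2
\le2(3/4)^{2v}+8\Lambda^22^{-\ell}+8(u+1)^2\Lambda^22^{-\ell}.
\]
The first term is at most $2^{-\kappa-2}$. We fix $\ell=O(u\kappa)$ so that the whole sum is at most $2^{-\kappa-1}$.

\medskip\noindent\textbf{Step 3: returning to the whole cube.}
Let $f=1/F$. By Step 2, the expected Fourier weight of $f|_Q$ above degree $k_1$ is at most $2^{-\kappa-1}$. This expectation equals
\[
\sum_{S\subseteq[N]}\hat f(S)^2\,\Pr_J\big[|S\cap J|>k_1\big].
\]
A binomial variable is at least the integer part of its mean with probability at least $1/2$. So the probability above is at least $1/2$ when $|S|\ge(k_1+1)/\nu$, and such sets carry Fourier weight at most $2^{-\kappa}$. Deleting them from the Fourier expansion of $f$ gives a polynomial $P$ of degree $\poly(q,m,h)$ satisfying~\eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
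Fix $x$, $\pi$ and $Y_x$ as in Proposition~\ref{prop:many}. For a variable string $y$, let $z^t$ be the hybrids from $y$ to $x$, and write $M_t=M(z^t)$. For $0\le t<L$ consider
\[
C_t=A(M_t\otimes M_t)A,\qquad D_t=M_{t+1}(I-M_t)M_{t+1},
\]
where $A$ is the antisymmetric projection on two registers. Note that $\|C_t\|=\lambda_1(z^t)\lambda_2(z^t)$.

Since $x$ is fixed, each of these is the acceptance operator of a verifier making $O(q)$ queries to $y$. For $C_t$, test antisymmetry and verify both registers. For $D_t$, run the verifier with $z^{t+1}$, require acceptance, run it backwards, and require that the ancillas be zero. This applies $M_{t+1}$ to the witness. Then require that the verifier reject with $z^t$. Letting an extra witness register select among these $2L$ tests, we obtain one verifier, with $O(m+\log L)$ witness qubits, whose operator $B(y)$ has norm $\max_t\max(\|C_t\|,\|D_t\|)$.

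Suppose $y\in Y_x$. Then $\|C_t\|\le\zeta$. Also $M_{t+1}$ is within $\zeta$ of the projection onto $\psi_{z^{t+1}}$, so~\eqref{eq:step} gives
\[
\|D_t\|=\|(I-M_t)^{1/2}M_{t+1}\|^2\le(\sqrt{2\zeta}+\zeta)^2<3/100 .
\]
By Lemma~\ref{lem:hit}, some $y\in\mathcal Y_k$ has $\|C_t\|,\|D_t\|<0.04$ for all $t$.

We check by downward induction that its hybrids form a chain. The string $z^L=x$ is isolating. Suppose that $\lambda_1(z^{t+1})\ge2/3$, with top eigenvector $\psi$. The bound on $D_t$ gives $\ip\psi{(I-M_t)\psi}\le0.09$. Hence $\lambda_1(z^t)\ge0.91$, and the bound on $C_t$ then gives $\lambda_2(z^t)<0.05$. Finally $|\ip{\psi_{z^t}}\psi|^2\ge0.91-0.05>1/2$.
\end{proof}

\section{Gapped witnesses and random oracles}\label{sec:random}

We now turn to polynomial time. Circuits use Hadamard, Toffoli and NOT gates, which are universal~\cite{Shi03}, and oracle gates. The other usual gate sets give the same class $\gqma$: approximating the gates moves the eigenvalues by an arbitrarily small inverse polynomial, and passing from complex to real amplitudes doubles their multiplicities. For an oracle $O$, let $O^*$ be a language complete for $\cl{PP}^O$ under unrelativized polynomial-time many-one reductions. In particular $O\in\cl{P}^{O^*}$.

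\begin{theorem}\label{thm:schnorr}
If $O$ is computable and $R$ is Schnorr random, then
\[
\cl{NP}^{R\oplus O}\subseteq\gqma^{R\oplus O}\subseteq\cl{QCMA}^{R\oplus O^*}.
\]
\end{theorem}

\begin{proof}
As in~\cite{BD18}, we use the following fact (see~\cite{DH10}). If $(\mathcal C_n)$ is a computable sequence of clopen sets with $\mu(\mathcal C_n)\le2^{-n}$, then a Schnorr random belongs to only finitely many $\mathcal C_n$. Errors on finitely many inputs can be corrected by a table.

\medskip\noindent\textbf{The second inclusion.}
Fix a polynomial-time verifier $V$ and a polynomial $p\ge20$. On an input of length $n$, the verifier $V$ queries only a prefix $x$ of $R$, of length $N=2^{\poly(n)}$. We regard its calls to $O$ as fixed unitaries. Apply Lemma~\ref{lem:wedge} with $\eta=1/50$. Then apply Theorem~\ref{thm:simple} to each verifier of the list, with $\eps=2^{-2n}/(2p(n)^3)$.

The classical witness names a verifier $V'$ of the list, a map $\pi\in\mathcal H$, a string $y\in\mathcal Y_k$, and a computational basis state $e$ of the witness space of $V'$. Its length is polynomial in $n$. Let $M'$ be the acceptance operator of $V'$, acting on $m$ qubits. The new verifier does the following.
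\begin{itemize}
\item[(i)] It prepares the normalization of $\chi=M'(y)^{m+10}e$ within trace distance $1/50$, and rejects if $\chi=0$.
\item[(ii)] It runs the procedure of Lemma~\ref{lem:travel} for $V'$, with $\eta=1/50$, on the hybrids from $y$ to $x$.
\item[(iii)] It runs $V$ on the first register of the resulting state.
\end{itemize}

Steps (ii) and (iii) take polynomial time. Step (i) is the standard synthesis of a state from a counting oracle~\cite{GR02,Aar16}, which we recall. Since $y$ is computed by a small circuit, a sum over paths writes each coordinate of $\chi$ as a $\cl{GapP}^O$ function divided by a fixed power of two~\cite{FR99}. The class $\cl{GapP}^O$ is closed under products and exponential sums, so the same holds for the sum of $\chi_i^2$ over all $i$ with a given prefix. All these numbers can be computed exactly in polynomial time with $O^*$. We create the qubits one at a time, by rotations determined by the ratios of these sums, and then insert the signs of the coordinates, uncomputing all auxiliary values.

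On a no-instance, step (iii) accepts with probability at most $1/3$, whatever the classical witness. On a yes-instance, suppose that $x$ avoids the exceptional sets, whose total measure is at most $2^{-2n}$. Choose $V'$ by Lemma~\ref{lem:wedge}, choose $\pi$ and $y$ by Theorem~\ref{thm:simple}, and choose $e$ with $|\ip e{\psi_y}|\ge2^{-m/2}$. The component of $\chi$ along $\psi_y$ has norm at least $2^{-m/2}(2/3)^{m+10}$, and the orthogonal component has norm at most $3^{-m-10}$. So the normalization of $\chi$ is within trace distance $2^{-10}$ of $\psi_y$. Step (iii) therefore accepts with probability at least
\[
\frac23-\frac1{20}-\frac3{50}-2^{-10}>\frac12 .
\]
Independent repetitions with the same classical witness amplify the gap between $1/2$ and $1/3$.

Let $\mathcal C_n$ be the set of oracles for which some input of length $n$ is $p(n)$-gapped for $V$ with $\lambda_1\ge2/3$, and yet no classical witness makes (i)--(iii) accept with probability at least $1/2$. We have shown that $\mu(\mathcal C_n)\le2^{-n}$. The sets $\mathcal C_n$ are clopen. They form a computable sequence, because $O$ is computable and all the numbers compared are algebraic. So $R$ lies in only finitely many of them.

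\medskip\noindent\textbf{The first inclusion.}
We thin out the witnesses in the manner of Valiant and Vazirani~\cite{VV86}. Take an $\cl{NP}$ verifier with witnesses of length $m(n)$, and let $J$ be the least power of two with $J\ge m(n)+2n+1$. Assign to each potential witness its own $J$ bits of $R$, at addresses too long for this verifier to query on inputs of length $n$. The \emph{level} of a witness is the number of initial zeros among these bits. The new verifier measures its witness in the computational basis, rejects if it is invalid, and accepts a valid witness of level $j$ with probability $3/4+j/(4J)$.

Fix an input and the oracle bits available to the original verifier. Let $S_j$ be the set of valid witnesses of level at least $j$. Then $S_J\ne\emptyset$ with probability at most $2^{-2n-1}$. The probability that $|S_j|\ge4J$ and $S_{j+1}=\emptyset$ for some $j<J$ is at most $J2^{-4J}\le2^{-2n-1}$. Outside these events, a yes-instance has fewer than $4J$ valid witnesses of the highest level, so it is $4J$-gapped. Taking the union of the bad events over all inputs of length $n$ again gives a computable sequence of clopen sets of measure at most $2^{-n}$.
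\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Part (a) is the case $O=\emptyset$ of Theorem~\ref{thm:schnorr}. For (b), take $O=K$. Then $O^*\in\cl{PSPACE}=\cl{P}^K$ and $\cl{BQP}^K=\cl{BPP}^K$. Almost every $R$ is Schnorr random, so Theorems~\ref{thm:schnorr} and~\ref{thm:ckt} give, for almost every $R$,
\[
\cl{NP}^{R\oplus K}\subseteq\gqma^{R\oplus K}\subseteq\cl{QCMA}^{R\oplus K}=\cl{NP}^{R\oplus K}.
\]
For (c), take $O=\emptyset$. If $\cl{P}=\cl{PP}$, then $O^*\in\cl{P}$ and $\cl{BQP}=\cl{BPP}$, and the same argument applies.
\end{proof}

The random oracle question is thus caught between two unrelativized ones.

\begin{corollary}
Each of the following statements implies the next.
\begin{itemize}
\item[(i)] Some language in $\gqma$ is not in $\cl{AM}$.
\item[(ii)] $\gqma^R\ne\cl{NP}^R$ for almost every $R$.
\item[(iii)] $\cl{P}\ne\cl{PP}$.
\end{itemize}
Moreover, (iii) holds if $\cl{UQMA}^R\not\subseteq\cl{QCMA}^R$ for even one Schnorr random $R$.
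\end{corollary}

\begin{proof}
Nisan and Wigderson~\cite{NW94} showed that a language lies in $\cl{NP}^R$ for almost every $R$ only if it is in $\cl{AM}$. With the zero-one law and $\gqma\subseteq\gqma^R$, this shows that (i) implies (ii). The other two claims follow from parts (c) and (a) of Theorem~\ref{thm:classes}.
\end{proof}

\begin{remark}
We do not know whether $\cl{QMA}^{R\oplus K}=\cl{NP}^{R\oplus K}$ for almost every $R$. When the accepted states span a space of exponential dimension, different states may put their weight on different positions. Rewriting a block can then destroy a fraction of them, and alternating measurements need not repair the loss. By Theorem~\ref{thm:classes}(b), the remaining question is equivalent to asking whether, relative to $R\oplus K$, every $\cl{QMA}$ problem has a gapped verifier.
\end{remark}

\end{document}
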